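\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\es}{\emptyset}

\title{A $\frac23 n-o(n)$ lower bound for the sensitivity of graph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every non-trivial property of $n$-vertex graphs is shown to have sensitivity at least $\frac23n-O(n^{3/4})$. The best previous bound, due to Karpas, was $\lfloor \frac12 n\rfloor$ for large $n$.
\end{abstract}

\section{Introduction}

The \textit{sensitivity} $s(f)$ of a Boolean function $f$ is the largest number of single-bit changes to one input that alter the value of $f$. It goes back to the work of Cook and Dwork \cite{CD} and Simon \cite{Simon} on parallel computation. Huang \cite{Huang} proved that it is polynomially related to block sensitivity, answering a question of Nisan and Szegedy \cite{NS}.

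Symmetry forces sensitivity to be large. By Huang's theorem and a result of Sun \cite{Sun2}, a non-constant function of $N$ variables that is invariant under a transitive group has sensitivity $N^{\Omega(1)}$. Chakraborty \cite{Chak} gave examples with sensitivity $\Theta(N^{1/3})$.

For \textit{graph properties} the order of magnitude is known, and the problem is to find the constant. Tur\'an \cite{Turan} proved the lower bound $\lfloor n/4\rfloor$, where $n$ is the number of vertices. Having an isolated vertex is a property of sensitivity $n-1$, and Tur\'an proposed that this value is the minimum.

\begin{conjecture}[\cite{Turan}]\label{conj}
Every non-trivial graph property $f$ on $n$ vertices satisfies $s(f)\ge n-1$.
\end{conjecture}

Wegener \cite{Wegener} settled the monotone case. For general properties, Sun \cite{Sun1} raised the lower bound to $\frac6{17}n$, and Karpas \cite{Karpas} raised it to $\lfloor\frac12n\rfloor$ for large $n$. To our knowledge, Karpas's bound has not been improved since. Bipartite graphs and hypergraphs are treated in \cite{Gao} and \cite{LS}, respectively.

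We do not settle Conjecture \ref{conj}, but we improve the constant from $\frac12$ to $\frac23$.

\begin{theorem}\label{main}
If $n$ is sufficiently large, then every non-trivial graph property $f$ on $n$ vertices satisfies $s(f)\ge \frac23n-7n^{3/4}$.
\end{theorem}

The constant $\frac12$ is a natural obstacle. The pairs joining a vertex to $m$ isolated vertices give a symmetric function of $m$ bits, and such a function can have sensitivity about $m/2$, as majority does. We pass this obstacle by varying the edges at several vertices together. This gives a function of a matrix that is invariant under permutations of the rows, and we prove the following about such functions.

\begin{theorem}\label{matrix}
Let $t\ge2$, and let $g$ be a Boolean function of an $m\times t$ zero-one matrix that is invariant under permutations of the rows. If $3s(g)\le 2m-2t-3$, then every value taken by $g$ is taken at a matrix with at most one non-zero column.
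\end{theorem}

The constant $\frac23$ in Theorem \ref{matrix} is optimal. To apply the theorem, we show that a graph property of low sensitivity is already non-constant on graphs with a small vertex cover.

As in \cite{Turan,Sun1,Karpas}, we work with extremal graphs having the property, and count flips that lead to isomorphic graphs. The rearrangement of isolated edges in Claim \ref{pairs} and the building of copies in Claim \ref{small} develop ideas from Cases 3 and 2 of Karpas's proof.

Section 2 fixes the terminology, with our notation for matrices in subsection 2.2. Section 3 contains the proofs of both theorems. Section 4 explains where the method stops.

\section{Preliminaries and Definitions}

\subsection{Standard definitions}

\begin{definition}
A coordinate is \textit{sensitive} for a Boolean function $f$ at an input $x$ if flipping it changes the value of $f$. The number of such coordinates is $s(f,x)$, and $s(f)=\max_x s(f,x)$. We call $f(x)$ the \textit{value} of $x$.
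\end{definition}

All graphs on which a property is evaluated have vertex set $[n]$, and we identify them with their edge sets. The coordinates are therefore the pairs of vertices.

\begin{definition}
A \textit{graph property} is a Boolean function on these graphs that gives isomorphic graphs the same value. It is \textit{non-trivial} if it is not constant.
\end{definition}

We write $N(v)$ for the neighbourhood of a vertex $v$. A set of vertices \textit{covers} a graph if it meets every edge.

\subsection{Non-standard definitions and notation}

A Boolean function $g$ of an $m\times t$ zero-one matrix is \textit{row-symmetric} if it is invariant under permutations of the rows. We identify matrices that differ by such a permutation.

\begin{definition}
The \textit{type} of a row is the set of columns in which it has a one. We abbreviate the types $\{j\}$ and $\{j,k\}$ to $j$ and $jk$. The number of rows of type $\tau$ in a matrix $X$ is $n_\tau(X)$. The types form a $t$-dimensional cube, whose subcubes of dimension one and two are called \textit{lines} and \textit{squares}.
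\end{definition}

\begin{definition}
Let the types $\sigma$ and $\tau$ differ in one column, and suppose that $X$ has a row of type $\sigma$. The \textit{move} $\sigma\to\tau$ changes one such row to type $\tau$, and the result is denoted by $X[\sigma\to\tau]$. The move is \textit{sensitive at $X$} if it changes the value of $g$. The type $\sigma$ is \textit{sensitive at $X$} if some move from it is.
\end{definition}

By row symmetry, each sensitive move $\sigma\to\tau$ contributes $n_\sigma(X)$ to $s(g,X)$, and the contributions of different moves add up. We write
\[
X+j=X[\es\to j],\qquad X-j=X[j\to\es].
\]
For a set $L$ of columns, $X+L$ is obtained by making the move $\es\to l$ once for each $l\in L$.

\section{Proof of the main theorem}

\subsection{Lemmas on row-symmetric functions}

In Lemmas \ref{line}, \ref{reduced} and \ref{square}, $g$ is a row-symmetric function of an $m\times t$ matrix with $t\ge2$, and $s\ge s(g)$ is an integer. We put $u=m-s$ and assume that
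\begin{equation}\label{hyp}
3s<2m-2t,\qquad\text{that is,}\qquad 2u>s+2t.
\end{equation}
These assumptions are preserved by negating $g$, and by permuting or complementing columns. Counting sensitive entries gives two rules, which we use repeatedly.
\begin{itemize}
\item[(P1)] If $n_\es(X)>s/2$ and $\es\to c$ is sensitive at $X$, then $g(X+j)=g(X)$ for all $j\ne c$.
\item[(P2)] If $n_\es(X)+n_j(X)>s$, then the types $\es$ and $j$ are not both sensitive at $X$.
\end{itemize}

\begin{lemma}\label{line}
Let $c\ne j$ be columns, and suppose that $c\to\es$ is sensitive at $X_0$. If $X_0$ has $N$ rows of types other than $\es$ and $j$, then $n_j(X_0)+2N>s$.
\end{lemma}

\begin{proof}
Suppose that $n_j(X_0)+2N\le s$. We may assume that $g(X_0)=1$. For a matrix $X$ put
\[
p=n_\es(X),\qquad h=n_j(X),\qquad q=n_{cj}(X),\qquad r=m-p-h-q.
\]
The $r$ rows of types other than $\es,j,cj$ are called \textit{residual}. Call $X$ \textit{admissible} if
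\begin{itemize}
\item[(i)] $X$ has a row of type $c$, $g(X)=1$ and $g(X-c)=0$;
\item[(ii)] $p-r\ge u$;
\item[(iii)] $p+h\ge s+2$.
\end{itemize}
Condition (i) gives $p+1\le s(g,X-c)\le s$. Hence an admissible matrix has $h\ge3$, and it also has $p\ge u>s/2$.

The matrix $X_0$ is admissible. Indeed, it has $p-r\ge p-N=m-h-2N\ge u$. It follows that $N\le s-u$, so $p+h=m-N\ge2u\ge s+2$.

Choose an admissible $X$ with $p$ maximal. Subject to this, minimize the number of ones in residual rows, and subject to both, maximize $q$. From now on $p,h,q,r$ refer to this $X$.

\begin{claim}\label{local}
Let $X'$ satisfy (i), with $n_\es(X')=p$, $n_j(X')=h$ and at most $r+1$ residual rows. Put $Y'=X'-c$.
\begin{itemize}
\item[(a)] $g(X'-j)=0$, $g(X'+j)=1$ and $g(Y'+j)=0$.
\item[(b)] If $W\in\{X',Y'\}$, $k\neq j$ and $k\to\es$ is sensitive at $W$, then so is $k\to jk$.
\end{itemize}
\end{claim}

\begin{proof}
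(a) The move $\es\to c$ is sensitive at $Y'$. So $g(Y'+j)=0$ by (P1), and $g(Y'-j)=0$ by (P2). If $X'-j$ had value $1$, it would be admissible with $p+1$ rows of type $\es$. Hence $g(X'-j)=0$, and now (P2) gives $g(X'+j)=1$.

(b) Let $V=W-k+j$. By (P1), $g(V)=g(W-k)\ne g(W)$. By (a), $V+k=W+j$ has value $g(W)$, so $\es$ is sensitive at $V$. By (P2), $j$ is not sensitive at $V$. Therefore $W[k\to jk]=V[j\to jk]$ has value $g(V)\ne g(W)$.
\end{proof}

Put $Y=X-c$ and $Z=Y+j$. Both have value $0$. We show that every type $\tau\ne j$ occurring in $X$ has at least two sensitive moves, counted over the three matrices $X,Y,Z$.
\begin{itemize}
\item $\tau=\es$. The move $\es\to c$ is sensitive at $Y$, and also at $Z$, since $Z+c=X+j$.
\item $\tau=c$. By Claim \ref{local}(b), both $c\to\es$ and $c\to cj$ are sensitive at $X$.
\item $\tau=k$ for a column $k\ne c,j$. The move $k\to\es$ is sensitive at $X$ or at $Y$, as otherwise $X-k$ would contradict the maximality of $p$. Claim \ref{local}(b) supplies a second move.
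\item $|\tau|\ge2$ and $\tau\ne cj$. Each move deleting an element of $\tau$ is sensitive at $X$ or at $Y$. Otherwise it would give an admissible matrix with the same $p$ and fewer ones in residual rows.
\item $\tau=cj$. If $cj\to c$ were sensitive at neither $X$ nor $Y$, then Claim \ref{local}(b) would apply to $X'=X[cj\to c]$. It would say that $c\to cj$ is sensitive at $X'$, although this move leads back to $X$. So we have one move. For the second, note that $X[cj\to j]=Z[cj\to c]$. Since $g(X)\ne g(Z)$, one of these two moves is sensitive.
\end{itemize}
For every type except $c$, the matrices $Y$ and $Z$ have at least as many rows of that type as $X$. Moreover, $j\to\es$ is sensitive at $X$. If $j\to cj$ were sensitive at $X$ too, we would get
\[
3s\ge s(g,X)+s(g,Y)+s(g,Z)\ge 2m,
\]
contrary to \eqref{hyp}. Hence $X^*=X[j\to cj]$ has value $1$.

The type $\es$ is sensitive at both $Y$ and $X-j$. By (P2), the move $j\to cj$ is sensitive at neither, so
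\[
g(X^*-c)=g(X^*-j)=0.
\]
Thus $X^*$ satisfies (i) and (ii). By the maximality of $q$ it violates (iii), which means that $p+h=s+2$. Rule (P2) still applies to $X^*$, and gives $g(X^*+j)=1$.

Finally, $Z^*=X^*-c+j$ has value $0$ by (P1), whereas $Z^*+c=X^*+j$ and $Z^*[cj\to c]=X$ have value $1$. Therefore
\[
s\ge s(g,Z^*)\ge p+q+1=p+(u-2-r)+1\ge 2u-1,
\]
contrary to \eqref{hyp}.
\end{proof}

The \textit{profile} of a matrix is the vector $(n_\es,n_1,n_2,n_{12})$. Call a matrix $X$ of value $1$ \textit{reduced} if the following hold.
\begin{itemize}
\item[(R1)] Every row of $X$ with at least two ones has at least two sensitive entries.
\item[(R2)] If $X'$ has value $1$ and the same profile as $X$, then $g(X'-k)=0$ for every singleton type $k$ occurring in $X'$.
\end{itemize}

\begin{lemma}\label{reduced}
At most one singleton type occurs in a reduced matrix. If one does occur, then exactly one move from it is sensitive.
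\end{lemma}

\begin{proof}
Let $X$ be reduced and contain a singleton type. Write $n_\tau=n_\tau(X)$ and $p=n_\es$. By (R2), $g(X-k)=0$ for every singleton type $k$ in $X$, and in particular $p<s$. Every non-zero row of $X$ has a sensitive entry, and $m>s$, so $\es$ is not sensitive at $X$.

Let $K$ be the set of columns $k$ such that the type $k$ occurs in $X$ and its only sensitive move is $k\to\es$. For $L\subseteq K$ put $n(L)=\sum_{l\in L}n_l$. Let $S=n(K)$ and $M=m-p-S$. Each of the $M$ remaining rows has at least two sensitive entries, so
\begin{equation}\label{tight}
S+2M\le s,\qquad\text{that is,}\qquad p-M\ge u.
\end{equation}
If $K=\es$, then $2m=2p+2M\le3s$, which is false. If $K=\{j\}$, then \eqref{tight} and Lemma \ref{line} exclude all other singleton types, and we are done.

Suppose that $|K|\ge2$. Fix $k\in K$, choosing $k\notin\{1,2\}$ if $|K|\ge3$. We shall prove that
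\begin{equation}\label{two}
p+n_k\le s\qquad\text{and}\qquad p+S-n_k\le s.
\end{equation}
Adding these to the first inequality in \eqref{tight} gives $2m\le3s$, the required contradiction.

For distinct $i,l\in K$, the matrix $V=X-i+l$ has value $0$ by (P1). Both $V+i=X+l$ and $V[l\to il]=X[i\to il]$ have value $1$. Hence $p+n_l\le s$ for every $l\in K$. This proves the first inequality in \eqref{two}, and also the second if $|K|=2$.

Now let $|K|\ge3$, and suppose that the second inequality fails. Take an inclusion-minimal $L\subseteq K\setminus\{k\}$ with $p+n(L)>s$. For $l\in L$ put $X^l=X[k\to kl]$. This matrix has value $1$ because $k\in K$, and it has the profile of $X$ because $k\notin\{1,2\}$. Let $X'$ be $X$ or one of the $X^l$. We claim that for every $J\subseteq L$,
\begin{equation}\label{spare}
\begin{aligned}
g(X'+J)&=1,\\
g(X'-i+J)&=0\quad\text{for all $i\in K\setminus J$ occurring in $X'$}.
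\end{aligned}
\end{equation}
For $J=\es$ this follows from (R2). Assume it for some $J\subsetneq L$, and let $j\in L\setminus J$. The minimality of $L$ gives $n(J)\le s-p$. If $\es$ were sensitive at $X'+J$, then the sensitivity there would be at least
\[
(p-t)+(S-1-n(J))\ge 2p+S-s-t-1=(p-M)+u-t-1\ge2u-t-1>s.
\]
So $g(X'+J+j)=1$. For $i\ne j$ as in \eqref{spare}, the matrix $X'-i+J$ has at least $p-t>s/2$ rows of type $\es$, and $\es\to i$ is sensitive there. So $g(X'-i+J+j)=0$ by (P1). This proves \eqref{spare} by induction.

By \eqref{spare}, $V=X-k+L$ has value $0$, whereas
\[
V+k=X+L\qquad\text{and}\qquad V[l\to kl]=X^l+(L\setminus\{l\})\quad(l\in L)
\]
all have value $1$. Thus $s(g,V)\ge(p+1-|L|)+(n(L)+|L|)>s$, a contradiction. This proves \eqref{two}.
\end{proof}

\begin{lemma}\label{square}
Let $Q$ be a square and let $z\in Q$. Suppose that some matrix of value $1$ has at most $N$ rows with types outside $Q$. Then there are a line $E$ through $z$ and a matrix of value $1$ with at most $N$ rows with types outside $E$.
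\end{lemma}

\begin{proof}
We may assume that $z=\es$ and $Q=\{\es,1,2,12\}$. Let $o(X)$ be the number of rows of $X$ with types outside $Q$. Among matrices of value $1$, choose $X$ so that the vector
\[
\bigl(o,\ n_{12},\ n_1+n_2,\ \text{number of ones}\bigr)
\]
is lexicographically minimal. Deleting any one decreases this vector, which gives (R1). A move $k\to\es$ decreases its first three coordinates lexicographically, and these depend only on the profile, which gives (R2). By Lemma \ref{reduced} we may assume, exchanging the first two columns if necessary, that $n_2(X)=0$. If also $n_{12}(X)=0$, take $E=\{\es,1\}$.

Suppose that $n_{12}(X)>0$. Consider the matrices of value $1$ with $n_2=0$ and with the same $o$ and $n_{12}$ as $X$. Among them choose $W$ with $n_\es$ minimal, and subject to this with the least total Hamming distance from its rows to the type $1$.

In $W$, every row at distance at least two from the type $1$ lies outside $Q$. A move taking it closer to $1$ either decreases $o$, or keeps the profile and decreases the total distance. So all such moves are sensitive. Also, at any matrix of value $1$ with the profile of $W$, every move into the type $1$ is sensitive: it decreases $o$, or keeps $o$ and decreases $n_{12}$, or keeps $o,n_{12},n_2$ and decreases $n_\es$.

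It follows that $W$ becomes reduced when the first column is complemented, both in $W$ and in the argument of $g$. This turns $12$ into a singleton type. But both $12\to1$ and $12\to2$ are sensitive at $W$, as they keep $o$ and decrease $n_{12}$. This contradicts Lemma \ref{reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
We first note a consequence of Lemma \ref{square} for any function satisfying \eqref{hyp}.
\begin{itemize}
\item[$(*)$] If a matrix of value $1$ has at most $N$ rows outside some line, then for every type $\mu$ there is a matrix of value $1$ with at most $N$ rows outside some line through $\mu$.
\end{itemize}
Indeed, a line $E$ that misses $\mu$ lies in a square containing a type $z$ that is closer to $\mu$ than both types of $E$. Lemma \ref{square} replaces $E$ by a line through $z$, and we repeat until we reach $\mu$.

Put $s=s(g)$. By negating $g$ if necessary, it suffices to treat the value $1$. Choose a matrix of value $1$ and a line so that the number $N$ of rows outside the line is minimal. Suppose that $N>0$, and let $\mu$ be the type of one of these rows. Fixing this row gives a row-symmetric function of $m-1$ rows, which satisfies \eqref{hyp} because $3s<2(m-1)-2t$. Apply $(*)$ to this function with $N-1$ in place of $N$, and then restore the fixed row. The result has value $1$ and at most $N-1$ rows outside a line through $\mu$, a contradiction.

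So $N=0$, and $(*)$ with $\mu=\es$ gives a matrix of value $1$ with at most one non-zero column.
\end{proof}

When only one column is needed, we use the symmetry between two columns instead.

\begin{lemma}\label{twocol}
Let $g$ be a non-constant row-symmetric function of an $m\times2$ matrix that is invariant under exchanging the columns. Then $3s(g)\ge2m$.
\end{lemma}

\begin{proof}
Put $s=s(g)$ and suppose that $3s<2m$. Denote a matrix by its profile $(p,a,b,q)$, and call it \textit{balanced} if $|a-b|\le1$.

Both values occur on balanced matrices. To see this, take a matrix of the given value with $|a-b|$ minimal, and assume that $a\ge b$. If $a-b\ge2$, then all available moves among $\es\to2$, $12\to2$, $1\to\es$ and $1\to12$ are sensitive. This gives $s\ge p+q+2a>m$, which is false.

For an integer $h>s/2$, let $\mathcal S_h$ be the set of balanced matrices with $\max(a,b)=h$. Up to exchanging the columns, these form a path
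\[
(m-2h+1,h,h-1,0),\quad(m-2h,h,h,0),\quad(m-2h,h,h-1,1),\quad\dots
\]
From a matrix $(p,h,h,q)$, each of its two neighbours on this path is reached by $2h>s$ different flips. So $g$ is constant on $\mathcal S_h$. From a matrix $(p,h+1,h,q)$ there are $2h+2>s$ flips leading into $\mathcal S_h$. Hence $g$ has the same value, say $0$, on all the sets $\mathcal S_h$.

Take a balanced $X=(p,a,b,q)$ of value $1$ with $a+b$ maximal and $a\ge b$. Then $a\le s/2$, so $2(p+q)\ge2(m-s)>s$. All moves into the type $2$ are sensitive at $X$, by maximality, so $p+q\le s$. Consequently some move into the type $1$ is available and not sensitive, and maximality forces $a=b+1$. Assume that this move is $\es\to1$. The other case is the same with the roles of $\es$ and $12$ exchanged.

The matrix $W=(p-1,a+1,b,q)$ has value $1$, and again all moves into the type $2$ are sensitive at $W$. If $1\to12$ were sensitive too, we would have $s\ge p+q+a=m-b>s$. So $X'=(p-1,a,b,q+1)$ has value $1$. Now $(p-1,a,a,q)$ has value $0$. Up to exchanging the columns, each of the $4a$ flips in its rows of types $1$ and $2$ leads to $X$ or $X'$. Therefore $4a\le s$, and $m<p+q+2a\le 3s/2$, a contradiction.
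\end{proof}

\subsection{Graph properties}

We need one standard observation.

\begin{lemma}\label{greedy}
Let $f$ be a graph property and let $G,T$ be graphs. There is a graph $G'$ with $f(G')=f(G)$ that agrees with $G$ and $T$ on every pair on which they agree, and differs from $T$ on at most $s(f)$ pairs.
\end{lemma}

\begin{proof}
Starting from $G$, flip non-sensitive pairs on which the current graph differs from $T$, for as long as possible. At the end, all remaining differences are sensitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the empty graph has value $0$. Put $s=s(f)$ and $k=\lceil\sqrt n\,\rceil$, and suppose for a contradiction that
\begin{equation}\label{low}
3s\le 2n-20n^{3/4}.
\end{equation}
Let $C$ be a smallest set of vertices that covers some graph of value $1$, and put $a=|C|\ge1$. Thus every graph covered by fewer than $a$ vertices has value $0$.

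Call a graph \textit{good} if it has value $1$ and is covered by $C$. In a good graph, every $c\in C$ has a neighbour outside $C$, since otherwise $C\setminus\{c\}$ would be a cover. Lemma \ref{greedy}, with $T$ empty, gives a good graph $G_0$ with at most $s$ edges.

The next three claims show that $a$ is small. For $A\subseteq C$, an \textit{$A$-pair} is an edge $yz$ with $y,z\notin A$, $N(y)=A\cup\{z\}$ and $N(z)=A\cup\{y\}$. Distinct $A$-pairs are disjoint.

\begin{claim}\label{pairs}
For every $A\subseteq C$, a good graph has fewer than $3n^{3/4}$ $A$-pairs.
\end{claim}

\begin{proof}
Suppose otherwise, and let $U$ be the set of vertices in the $A$-pairs. Let $W$ be the tree consisting of a path $v_1\dots v_6$, with $k$ pendant paths of length two attached to each of $v_1$ and $v_6$. It has a perfect matching with $2k+3$ edges. It can be grown from one edge of this matching by attaching the others one at a time, each by a single new edge.

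Choose $\lceil n^{1/4}/2\rceil$ of the $A$-pairs, and start growing a copy of $W$ from each by attaching unused $A$-pairs. These trees use at most $(1+o(1))n^{3/4}$ pairs, so at least $n^{3/4}$ pairs always remain unused. Either end of any unused pair can serve for the next step of any tree. As long as no tree is complete, there are therefore at least $n>s$ choices for the next edge, and we add one that is not sensitive. We eventually obtain a graph $G$ of value $1$ in which $U$ induces a forest with a component $W$. Each vertex of $U$ still has neighbourhood $A$ outside $U$.

Let $H$ be $G$ without the edge $v_3v_4$. The deletion splits $W$ into two trees, each formed by $k+1$ paths of length two with a common end. The midpoints of these paths cover both trees, and they number $2k+2=|V(W)|/2-1$. Every other component of the forest is covered by at most half of its vertices. Since $A\subseteq C\setminus U$ and $|C\cap U|\ge|U|/2$, the graph $H$ is covered by fewer than $a$ vertices. So $f(H)=0$.

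Joining any leaf of one of the two trees to any leaf of the other gives a graph isomorphic to $G$. Hence $s(f,H)\ge(k+1)^2>s$, a contradiction.
\end{proof}

\begin{claim}\label{half}
$a\le s/2+5n^{3/4}$.
\end{claim}

\begin{proof}
Suppose otherwise. In $G_0$, at least $2a-s>10n^{3/4}$ vertices $c\in C$ have exactly one neighbour $x(c)$ outside $C$. If $x(c)=x(c')$ for two such vertices, then $c$ and $c'$ are adjacent, as otherwise replacing both by $x(c)$ would give a smaller cover. Since $G_0$ has fewer than $n$ edges, at most $2\sqrt n$ of these vertices share the same $x(c)$. Also, fewer than $n^{1/4}$ vertices have degree above $2n^{3/4}$. We can therefore choose $c$ and $x=x(c)$ both of degree at most $2n^{3/4}$. Put
\[
A_1=N(x)\setminus\{c\},\qquad A_2=N(c)\setminus\{x\}.
\]
Both are subsets of $C\setminus\{c\}$.

In two rounds $i=1,2$, we create a set $P_i$ of $k$ vertices with neighbourhood $A_i$. Start with $G=G_0$ and $B=\{c,x\}\cup A_1\cup A_2$. In round $i$, let $T$ consist of the edges of $G$ inside $B$ and all pairs between $A_i$ and $[n]\setminus B$. Take $G'$ from Lemma \ref{greedy}. It is good, because $C$ covers both $G$ and $T$. The neighbourhoods of $c$ and $x$ are unchanged, and in the second round so are those of the vertices of $P_1$.

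Let $D$ be the symmetric difference of $G'$ and $T$, so that $D$ has at most $s$ edges. A component of $D$ with $v$ vertices and $e$ edges has $2v-3e\le3-v$. Suppose that $D$ has $\alpha$ isolated vertices and $\beta$ isolated edges disjoint from $B$. Summing over the components, and using $|B|\le4n^{3/4}+k$ and \eqref{low}, we obtain
\[
2\alpha+\beta\ge2n-3s-2|B|\ge11n^{3/4}.
\]
The $\beta$ edges are $A_i$-pairs of $G'$, so Claim \ref{pairs} gives $\alpha\ge k$. The $\alpha$ vertices have neighbourhood $A_i$ in $G'$, and we let $P_i$ consist of $k$ of them. To finish the round, replace $G$ by $G'$ and add $P_i$ to $B$.

After both rounds, let $H$ be $G$ without the edge $cx$. It is covered by $C\setminus\{c\}$, so $f(H)=0$. In $H$, the vertices of $P_1$ have the same neighbourhood as $x$, and those of $P_2$ have the same neighbourhood as $c$. So adding any edge between $P_1$ and $P_2$ gives a graph isomorphic to $G$. Hence $s(f,H)\ge k^2>s$, a contradiction.
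\end{proof}

\begin{claim}\label{small}
$a\le n^{3/4}$.
\end{claim}

\begin{proof}
Suppose otherwise. Choose a good graph $G$ and a vertex $c\in C$ so that the number $d$ of neighbours of $c$ outside $C$ is minimal. Comparison with $G_0$ gives $1\le d\le s/a<n^{1/4}$. Let these neighbours be $x_1,\dots,x_d$, and put
\[
A_0=N(c)\cap C,\qquad A_i=N(x_i)\setminus\{c\}\quad(1\le i\le d).
\]
All of these are subsets of $C\setminus\{c\}$.

For $i=0,\dots,d$ in turn, we create a set $P_i$ of $4k$ vertices with neighbourhood $A_i$. Call a vertex \textit{free} if it lies outside $C$, outside $\{x_1,\dots,x_d\}$ and outside the sets already created. By Claim \ref{half} and \eqref{low}, $n-a\ge s+5n^{3/4}$. So the number of free vertices is at least
\[
n-a-d-4kd\ge s+4k.
\]
Obtain $T$ from $G$ by giving every free vertex the neighbourhood $A_i$, and replace $G$ by the graph from Lemma \ref{greedy}. Only pairs between free vertices and $C\setminus\{c\}$ change, so $G$ remains good. All but at most $s$ free vertices now have neighbourhood $A_i$, and we choose $P_i$ among these.

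Once all the sets are created, let $H$ be $G$ without the edge $cx_d$. The minimality of $d$ gives $f(H)=0$.

Next we build copies of $c$. Choose $2k$ vertices of $P_0$ as \textit{seeds}. We aim to join each seed to one vertex in each of $P_1,\dots,P_{d-1}$, using no vertex twice, and we call a seed \textit{complete} when this has been done. At least $2k$ vertices in each of these sets always remain unused. So, while at least $k$ seeds are incomplete, there are at least $2k^2>2s$ choices for the next edge. One of them is sensitive at neither $G$ nor $H$, and we add it to both graphs. The process ends with more than $k$ complete seeds, and we still have $f(G)=1$ and $f(H)=0$.

Let $c'$ be a complete seed, joined to $x_i'\in P_i$ for $1\le i<d$, and let $w\in P_d$. Exchanging $c$ with $c'$, each $x_i$ with $x_i'$ for $i<d$, and $x_d$ with $w$ is an automorphism of $H$. So adding $c'w$ to $H$ gives a graph isomorphic to $G$. Hence $s(f,H)\ge4k^2>s$, a contradiction.
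\end{proof}

We finish by distinguishing two cases.

\medskip\noindent\underline{\textbf{Case 1} ($a=1$)}

\smallskip\noindent
The graph $G_0$ consists of a star with centre $c\in C$ and at most $s$ edges, together with isolated vertices. Let $c'$ be one of the isolated vertices. Restrict $f$ to the graphs whose edges all join $\{c,c'\}$ to the other $n-2$ vertices. This is a non-constant row-symmetric function of an $(n-2)\times2$ matrix, and it is invariant under exchanging the columns. Lemma \ref{twocol} gives $3s\ge2n-4$, contrary to \eqref{low}.

\medskip\noindent\underline{\textbf{Case 2} ($a\ge2$)}

\smallskip\noindent
Restrict $f$ to the graphs that are covered by $C$ and agree with $G_0$ inside $C$. This is a row-symmetric function $g$ of an $(n-a)\times a$ matrix, with columns indexed by $C$, and it takes the value $1$. By Claim \ref{small} and \eqref{low},
\[
3s(g)\le3s\le2(n-a)-2a-3.
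\]
Theorem \ref{matrix} gives a matrix of value $1$ with at most one non-zero column. Since $a\ge2$, this is a good graph in which some vertex of $C$ has no neighbour outside $C$. That is impossible, and the theorem follows.
\end{proof}

\section{Concluding Remarks}

A gap remains between Theorem \ref{main} and Conjecture \ref{conj}, even asymptotically. The constant $\frac23$ cannot be increased in either Theorem \ref{matrix} or Lemma \ref{twocol}. To see this, let $g$ be the function of an $m\times t$ matrix that equals $1$ when every column has at least $\theta$ ones. Then
\[
s(g)=\max\{t\theta,\ m-\theta+1\}.
\]
For $t=2$ and $\theta=\lceil m/3\rceil$ this is at most $\frac23m+2$. This function is symmetric in its columns, and it vanishes on all matrices with at most one non-zero column.

One way forward would be to use the symmetry among three or more columns. For fixed $t$ and $\theta=\lceil m/(t+1)\rceil$, the same example has sensitivity $\frac t{t+1}m+O(1)$. Is this asymptotically the minimum over all non-constant functions that are invariant under permutations of both the rows and the columns? Lemma \ref{twocol} says that it is for $t=2$. We do not know the answer for any $t\ge3$.

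\end{document}
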